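\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\LL}{\mathbf L}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\usepackage{hyperref}

\begin{document}
\title{Weight Profiles of Vector-Valued Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular forms for a representation of $\SL_2(\Z)$ make up a free module over the ring of scalar modular forms, and the weights of a basis form its weight profile. Franc and Mason conjectured that the profile of an irreducible representation obeys a three-term inequality. We determine all profiles of irreducible representations, and all profiles of irreducible unitary representations. The conjecture is false, and the first counterexamples have dimension 13. Both classifications are proved for every triangle group with one cusp.
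\end{abstract}
\maketitle

\section{Introduction}

Let $\rho\colon\SL_2(\Z)\to\GL_d(\C)$ be a representation. Write $\rho(T)=e^{2\pi i\Lambda}$, where $T$ is the translation $\tau\mapsto\tau+1$ and the eigenvalues of $\Lambda$ have real parts in $[0,1)$. A \emph{modular form} of weight $k$ for $\rho$ is a holomorphic function $F$ from the upper half plane to $\C^d$ such that $F|_k\gamma=\rho(\gamma)F$ for all $\gamma$, and such that $e^{-2\pi i\Lambda\tau}F(\tau)$ is holomorphic at the cusp. These forms make up a free graded module of rank $d$ over $\C[E_4,E_6]$, see \cite{MM,Ga,CF}. Let $m(k)$ be the number of elements of weight $k$ in a homogeneous basis. The function $m$ is the \emph{weight profile} of $\rho$. To know it is the same as to know the dimensions of the spaces of modular forms for $\rho$ in all weights.

Which functions $m$ are the profiles of irreducible representations? Marks \cite{Ma} studied this question in dimensions less than six, and Franc and Mason \cite{FM} took it up in general. They bounded the weights and their multiplicities, and proposed that for $d\ge2$ one always has the \emph{three-term inequality}
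\[ m(k)\le m(k-2)+m(k+2). \]
This conjecture is known for unitary representations and for $d\le12$, and Franc and Rayan \cite{FR} proved further cases using nonabelian Hodge theory. In this paper we answer the question, and in doing so disprove the conjecture.

Given a finitely supported function $m\colon\Z\to\N$, we set
\begin{align*}
e(k) &= m(k-2)-m(k)+m(k+2),\\
p(k) &= \min\{m(k),\ m(k-2)+m(k+2)\}.
\end{align*}

\begin{thm}
\label{t:modular}
Suppose $d=\sum_k m(k)\ge2$. Then $m$ is the weight profile of an irreducible representation of $\SL_2(\Z)$ if and only if the following hold.

(a) The support of $m$ is an arithmetic progression with difference $2$ and at least $\min\{d,3\}$ terms.

(b) Whenever $e(k)<0$, we have $0\le k<12$ and
\[ \sum_{n\ge0}e(k-12n)\ge0, \qquad \sum_{n\ge0}e(k+12n)\ge0. \]

(c) The mean $\sum_k kp(k)\big/\sum_k p(k)$ lies in $[0,12)$.

If this mean is non-zero, the representation can be chosen with $\rho(T)$ of finite order.
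\end{thm}

\begin{cor}
\label{c:threeterm}
(i) An irreducible representation of dimension $d\ge2$ satisfies the three-term inequality if $d\le12$, or if no eigenvalue of $\rho(T)$ is a twelfth root of unity.

(ii) For each $r\ge1$ there is an irreducible representation of dimension $13r$, with $\rho(T)$ of finite order, for which $m(6)=r+2$ and $m(4)=m(8)=1$.
\end{cor}

Thus the inequality cannot be repaired by inserting a constant factor. The counterexample with $r=1$ has multiplicities
\[ 1,1,1,1,1,3,1,1,1,1,1 \]
in the weights $-4,-2,\dots,16$. For unitary representations, on the other hand, the known restrictions \cite{CF,FM} turn out to be sufficient.

\begin{thm}
\label{t:modularunitary}
Suppose $d=\sum_k m(k)\ge2$. Then $m$ is the weight profile of an irreducible unitary representation of $\SL_2(\Z)$ if and only if it satisfies (a) and the three-term inequality, and is supported in $\{1,\dots,11\}$.
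\end{thm}

We prove both theorems for all groups $\Z/a*\Z/b$, in the form of Theorems~\ref{t:main} and~\ref{t:unitary}. The statements above are deduced in section~\ref{s:modular}.

The strategy resembles that of the solution of the Deligne--Simpson problem by Crawley-Boevey and Hubery \cite{CBH}. One replaces a representation by a connection on a bundle over a weighted projective line, cuts the connection into blocks along a decomposition of the bundle, and turns irreducibility into a question about simple representations of a quiver. In their problem the residues are prescribed and the bundle varies. In ours the bundle is prescribed and the residue varies, so we do not use their theorems.

The description of vector-valued modular forms as sections of bundles is that of Candelori and Franc \cite{CF,CF2}. The absence of gaps in a profile is known from \cite{FM}, and the injectivity of the modular derivative used in Lemma~\ref{l:injective} is standard. Quivers have been used to deform sums of characters of the modular group by Westbury \cite{We} and by Adriaenssens and Le Bruyn \cite{AL}. Here such deformations have to be made without changing the bundle.

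\section{Connections on a weighted projective line}
\label{s:conn}

Fix integers $a,b\ge2$. Let $\LL$ be the abelian group with generators $x_1,x_2$ and relation $ax_1=bx_2$. We denote this common element by $c$, put $\kappa=c-x_1-x_2$, and let $\deg\colon\LL\to\Q$ be the homomorphism with $\deg c=1$. The ring $S=\C[X,Y]$ is $\LL$-graded, with $X\in S_{x_1}$ and $Y\in S_{x_2}$. We order $\LL$ by declaring that $x\ge y$ when $S_{x-y}\ne0$, and write $x\parallel y$ when $x$ and $y$ are incomparable. Note that $x>y$ implies $\deg x>\deg y$.

Every $z\in\LL$ has a unique normal form $z=ix_1+jx_2+nc$ with $0\le i<a$ and $0\le j<b$, and then $\dim S_z=\max\{n+1,0\}$.

\begin{lem}
\label{l:order}
Let $z=ix_1+jx_2+nc$ be in normal form.

(i) We have $S_{\kappa-z}\ne0$ if and only if $z\not\ge0$.

(ii) We have $z\parallel0$ if and only if $i,j\ge1$ and $n=-1$. In this case $S_{z+\kappa}$ is spanned by $f_z\coloneqq X^{i-1}Y^{j-1}$.

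(iii) The difference $\dim S_{z+\kappa}-\dim S_z$ equals $1$ if $i,j\ge1$ and $n\ge-1$, equals $-1$ if $i=j=0$ and $n\ge0$, and is zero otherwise.
\end{lem}

\begin{proof}
The normal form of $\kappa-z$ is $(a-1-i)x_1+(b-1-j)x_2-(n+1)c$, which gives (i). If exactly $\ell$ of the numbers $i,j$ are non-zero, then the coefficient of $c$ in the normal form of $-z$ is $-n-\ell$, and in that of $z+\kappa$ it is $n+\ell-1$. This gives (ii) and (iii).
\end{proof}

Let $\XX$ be the weighted projective line with weights $a,b$, as in \cite{GL}. Its line bundles are the $\OO(x)$ for $x\in\LL$, and $H^0(\OO(x))=S_x$. The twisted global sections of a vector bundle form a graded reflexive $S$-module, and such a module is free. So every vector bundle is isomorphic to
\[ E_m=\bigoplus_{x\in\LL}\OO(-x)^{m(x)} \]
for a unique finitely supported function $m\colon\LL\to\N$, which we call its \emph{type}.

Let $C$ be the affine curve $X^a-Y^b=1$, on which $\Z/a\times\Z/b$ acts by scaling the coordinates. The quotient orbifold is the complement in $\XX$ of an unweighted point $\infty$. Its fundamental group is $\Gamma=\Z/a*\Z/b$, and this acts on the universal cover $\tilde C$. Unless $a=b=2$, this is the action of the triangle group $(a,b,\infty)$ on the upper half plane. The characters $\chi_x$ of $\Gamma$ are indexed by $x\in\LL/\Z c$, in such a way that $f(\gamma\tau)=\chi_x(\gamma)f(\tau)$ for $f\in S_x$ and $\tau\in\tilde C$.

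Fix $\theta\in\R$ and put $I=[\theta,\theta+1)$. A representation $\rho$ of $\Gamma$ gives a flat bundle on $\XX\setminus\{\infty\}$. By \cite{De} this has a unique extension to a bundle on $\XX$ with logarithmic connection, such that the eigenvalues of the residue have real parts in $I$. The \emph{type} of $\rho$ is the type of this bundle.

Given $m$, let $Q_m$ be the quiver whose vertex set is the support of $m$, and which has one arrow $x\to y$ for each ordered pair with $x\parallel y$. For $x\in\LL$ we set
\[ e(x)=\sum_{y\parallel x}m(y)-m(x), \qquad p(x)=\min\Big\{m(x),\ \sum_{y\parallel x}m(y)\Big\}. \]

\begin{thm}
\label{t:main}
Suppose $d=\sum_x m(x)\ge2$. There is an irreducible representation of $\Gamma$ of type $m$ if and only if the following hold.

(a) The quiver $Q_m$ is connected and has at least $\min\{d,3\}$ vertices.

(b) Whenever $e(x)<0$, we have $\deg x\in I$ and
\[ \sum_{n\ge0}e(x-nc)\ge0, \qquad \sum_{n\ge0}e(x+nc)\ge0. \]

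(c) The mean $\nu=\sum_x p(x)\deg x\big/\sum_x p(x)$ lies in $I$.

If $\nu\ne\theta$, the residue can be taken to be diagonalisable with rational eigenvalues.
\end{thm}

We will work with connections as matrices. The form $dt=dX/(bY^{b-1})$ is holomorphic and nowhere zero on $C$, and transforms by $\chi_{-\kappa}$. Near $\infty$ we use the coordinate $u=X^{-a}$ and the branch
\[ X=u^{-1/a},\qquad Y=u^{-1/b}(1-u)^{1/b}, \]
on which $dt=-(ab)^{-1}u^{\deg\kappa}(1+O(u))\,du/u$. A section of $\OO(z)$ away from $\infty$ is a function $f$ on $C$ transforming by $\chi_z$. It extends over $\infty$ when the single-valued function $u^{\deg z}f$ is holomorphic at $u=0$. For $f\in S_z$ the value of this function at $u=0$ is $f(1,1)$.

Write $E_m=\bigoplus_{j=1}^d\OO(-y_j)$ and $V=\C^d=\bigoplus_xU_x$, where $U_x$ is spanned by the coordinate vectors with $y_j=x$. The connections on $E_m$ with a logarithmic pole at $\infty$ are then given by the elements of the vector space
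\[ \A(m)=\{A=(A_{ij}) : A_{ij}\in S_{y_j+\kappa-y_i}\}. \]
By Lemma~\ref{l:order}, the block $U_x\to U_y$ of $A$ vanishes if $y\ge x$.

To find the monodromy, fix $\tau_0\in\tilde C$ and let $F$ be the matrix function on $\tilde C$ with $dF=FA\,dt$ and $F(\tau_0)=1$. Then
\[ F(\gamma\tau)=\rho_A(\gamma)F(\tau)\diag(\chi_{y_j}(\gamma)) \]
for a representation $\rho_A$ on $V$, which depends holomorphically on $A$. We say that $A$ is \emph{irreducible} if $\rho_A$ is. The reducible $A$ form a closed analytic subset of $\A(m)$.

Put $\Theta=\diag(\deg y_j)$. Near $\infty$ the matrix $\tilde F=Fu^\Theta$ satisfies $u\,d\tilde F/du=\tilde FB(u)$ with $B(u)$ holomorphic, and the \emph{residue} is
\[ B=B(0)=\Theta-(ab)^{-1}A(1,1). \]
Its eigenvalues are the \emph{exponents} of $A$. Thus the representations of type $m$ are, up to isomorphism, the $\rho_A$ for which $A\in\A(m)$ has exponents with real parts in $I$.

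As $A$ varies, $B$ runs over the affine space $\Theta+\NN$, where $\NN\subset\End V$ is the sum of the blocks $\Hom(U_x,U_y)$ with $y\not\ge x$. In particular the exponents have sum $\sum_xm(x)\deg x$. The orthogonal complement $\NN^\perp$ for the trace form is the sum of the blocks $\Hom(U_x,U_y)$ with $y\le x$.

Two constructions will be used repeatedly. The \emph{dual} of $A$ is $-A^{\mathrm t}$. It has type $x\mapsto m(-x)$, residue $-B^{\mathrm t}$, and monodromy dual to $\rho_A$. The line bundle $\OO(-x)$ carries just one connection $L_x$, given by $A=0$. It has monodromy $\chi_{-x}$ and exponent $\deg x$.

\section{Periods and deformations}

Fix $A\in\A(m)$ and set $M_x=H^0(E_m(x))=\bigoplus_jS_{x-y_j}$. The formula $Df=df/dt+Af$ defines maps $D\colon M_x\to M_{x+\kappa}$. By Lemma~\ref{l:order}(iii) we have
\begin{equation}
\label{e:index}
\dim M_{x+\kappa}-\dim M_x=\sum_{n\ge0}e(x-nc).
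\end{equation}

Write $V(x)$ for the representation $\rho_A\otimes\chi_x$. For $f\in M_x$ the function $Ff\colon\tilde C\to V(x)$ is equivariant, and $d(Ff)=F(Df)\,dt$. For $g\in M_{x+\kappa}$ the form $Fg\,dt$ is equivariant with values in $V(x)$, so
\[ \gamma\mapsto\int_{\tau_0}^{\gamma\tau_0}Fg\,dt \]
is a cocycle. Its class in $H^1(\Gamma,V(x))$ is the \emph{period} of $g$. The period vanishes precisely when $Fg\,dt$ has an equivariant primitive.

\begin{lem}
\label{l:period}
If no exponent of $A$ is congruent to $\deg x$ modulo $\Z$, then the periods of the elements of $M_{x+\kappa}$ form a space of dimension $\dim M_{x+\kappa}-\dim M_x$.
\end{lem}

\begin{proof}
We show that $D$ is injective on $M_x$, and that its image is the kernel of the period map. Elements of the image certainly have zero period.

Suppose that $Fg\,dt$ has an equivariant primitive, and write it as $Ff$. Then $f_j$ is a holomorphic section of $\OO(x-y_j)$ away from $\infty$. The vector $\tilde f$ with entries $u^{\deg(x-y_j)}f_j$ is single-valued near $u=0$, and satisfies
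\[ u\,d\tilde f/du+(B(u)-\deg x)\tilde f=\tilde g, \]
where $\tilde g$ is holomorphic at $0$, and is zero if $g$ is. This system has a regular singularity, so $\tilde f$ is meromorphic at $0$.

Suppose $\tilde f$ has leading term $vu^n$ with $v\ne0$. If $n<0$, or if $g=0$, then $(n+B-\deg x)v=0$, contrary to the hypothesis. Thus $f\in M_x$ and $Df=g$, and $g=0$ forces $f=0$.
\end{proof}

\begin{lem}
\label{l:beta}
The space $H^1(\Gamma,\chi)$ vanishes unless $\chi=\chi_z$ with $z\parallel0$. In that case $z$ is unique, the space is one-dimensional, and it is spanned by the class $\omega_z$ of the form $f_z\,dt$.
\end{lem}

\begin{proof}
The space of cocycles has dimension equal to the number of free factors of $\Gamma$ on which $\chi$ is non-trivial, and the coboundaries have dimension one if $\chi\ne1$. So $H^1(\Gamma,\chi)$ is one-dimensional when $\chi$ is non-trivial on both factors, and is zero otherwise. Lemma~\ref{l:order}(ii) identifies these characters with the elements $z\parallel0$.

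An equivariant primitive of $f_z\,dt$ would descend to $C$. It would vanish at the points with $X=0$ and at those with $Y=0$, since $\chi_z$ is non-trivial on their stabilisers. But the integral of $f_z\,dt$ along a path on $C$ lying over $0\le X\le1$ is a non-zero multiple of $\int_0^1X^{i-1}(1-X^a)^{j/b-1}dX>0$.
\end{proof}

For $\Phi\in\A(m)$ the form $F\Phi F^{-1}dt$ is equivariant with values in $\End V$. Let $\xi$ be its cocycle, and $[\Phi]\in H^1(\Gamma,\End V)$ its class. If $A(\epsilon)=A+\epsilon\Phi+O(\epsilon^2)$ is a smooth curve in $\A(m)$, then variation of constants gives
\begin{equation}
\label{e:variation}
\rho_{A(\epsilon)}(\gamma)=(1+\epsilon\xi(\gamma)+O(\epsilon^2))\rho_A(\gamma).
\end{equation}
We say that a subrepresentation $W\subseteq V$ is \emph{obstructed} by $\Phi$ if the image of $[\Phi]$ in $H^1(\Gamma,\Hom(W,V/W))$ is non-zero. This holds if and only if the subrepresentation $W^\perp$ of the dual is obstructed by $-\Phi^{\mathrm t}$.

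\begin{lem}
\label{l:deform}
Suppose that $\rho_A$ is semisimple, and that $\Phi$ obstructs every non-zero proper subrepresentation. Then $A(\epsilon)$ is irreducible for all sufficiently small $\epsilon\ne0$.
\end{lem}

\begin{proof}
If not, there are non-zero $\epsilon_n\to0$ and subspaces $W_n$, invariant under $\rho_{A(\epsilon_n)}$, which converge to a non-zero proper subrepresentation $W$ of $\rho_A$. Choose an invariant complement $W'$. For large $n$ the space $W_n$ is the graph of a map $h_n\colon W\to W'$, and $h_n\to0$.

Let $\xi'$ be the component of $\xi$ in $\Hom(W,W')$. The off-diagonal blocks of $\rho_{A(\epsilon)}(\gamma)$ are $O(\epsilon)$, so by \eqref{e:variation} the invariance of the graph gives
\[ \epsilon_n\xi'(\gamma)+\rho_A(\gamma)h_n\rho_A(\gamma)^{-1}-h_n=O(\epsilon_n^2)+O(|\epsilon_n|\,\|h_n\|) \]
for each $\gamma$. Dividing by $\epsilon_n$, we see that $\xi'$ is a limit of coboundaries. The space of cocycles is finite dimensional, so $\xi'$ is a coboundary, and $W$ is not obstructed.
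\end{proof}

\section{Necessary conditions}
\label{s:nec}

In this section $A\in\A(m)$ and $d\ge2$. The first lemma is the counterpart of \cite[Lemma 3.2]{CBH}.

\begin{lem}
\label{l:connected}
If $A$ is irreducible, then condition (a) of Theorem~\ref{t:main} holds.
\end{lem}

\begin{proof}
If a subspace of $V$ is invariant under $A$ at every point of $C$, and is compatible with the decomposition $V=\bigoplus U_x$, then it is invariant under $F$ and under $\rho_A$.

Let $K$ be a component of $Q_m$ containing a minimal element of the support, and let $y$ be a vertex outside $K$. Then $y$ is comparable with every element of $K$, and it cannot lie between two incomparable elements. As $K$ is connected and contains a minimal element, $y$ lies above all of $K$. Hence $A$ preserves $\bigoplus_{x\in K}U_x$, and so $K$ is the whole quiver.

If there is only one vertex, then $A=0$ is reducible. If there are two vertices $x\parallel y$, then the only blocks of $A$ are $f_{x-y}\phi$ and $f_{y-x}\psi$, for linear maps $\phi\colon U_x\to U_y$ and $\psi\colon U_y\to U_x$. For an eigenvector $v$ of $\psi\phi$, the span of $v$ and $\phi v$ is invariant. Thus $d=2$.
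\end{proof}

\begin{lem}
\label{l:injective}
If $A$ is irreducible, then $\sum_{n\ge0}e(x-nc)\ge0$ and $\sum_{n\ge0}e(x+nc)\ge0$ for all $x\in\LL$.
\end{lem}

\begin{proof}
If $f\in M_x$ is non-zero and $Df=0$, then $Ff$ is a constant vector spanning an invariant line. So $D$ is injective, and the first inequality follows from \eqref{e:index}. The second is the first for the dual connection.
\end{proof}

Set $J=\{x:e(x)<0\}$ and $s=m-p$. Then $s(x)=-e(x)$ for $x\in J$, and $s$ vanishes outside $J$. Two elements $x,y\in J$ cannot be incomparable, as this would give $m(x)>m(y)>m(x)$. So $J$ is a chain, and its elements have distinct degrees.

\begin{lem}
\label{l:forced}
For $x\in J$, the residue $B$ has $s(x)$ linearly independent eigenvectors in $\bigoplus_{y\le x}U_y$ with eigenvalue $\deg x$.
\end{lem}

\begin{proof}
Since $B\in\Theta+\NN$, the map $B-\deg x$ sends $\bigoplus_{y\le x}U_y$ into
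\[ \bigoplus_{y\not\ge x}U_y=\bigoplus_{y<x}U_y\oplus\bigoplus_{y\parallel x}U_y. \]
The dimension of this space is smaller by $s(x)$.
\end{proof}

Assume that (a) holds, so that $p$ has the same support as $m$. By the lemma, the characteristic polynomial of $B$ is
\begin{equation}
\label{e:charpoly}
\pi_A(\lambda)\prod_{x\in J}(\lambda-\deg x)^{s(x)},
\end{equation}
where $\pi_A$ is monic of degree $d'=\sum_xp(x)$. Comparing traces shows that the roots of $\pi_A$ have mean $\nu$. If all exponents have real parts in $I$, it follows that $\deg x\in I$ for $x\in J$, and that $\nu\in I$. Together with Lemmas~\ref{l:connected} and~\ref{l:injective}, this proves that the conditions of Theorem~\ref{t:main} are necessary.

\section{The three-term case}
\label{s:three}

Throughout this section we assume that $d\ge2$, that (a) holds, and that $e(x)\ge0$ for all $x$.

We need the following result of Le Bruyn and Procesi \cite[Theorem 4]{LP}. Suppose that a quiver with at least two vertices is strongly connected and is not an oriented cycle, and let $\alpha$ be a dimension vector with positive entries. Then there is a simple representation of dimension $\alpha$ if and only if, at every vertex $x$, both $\alpha(x)\le\sum_{x\to y}\alpha(y)$ and $\alpha(x)\le\sum_{y\to x}\alpha(y)$, the sums being over arrows.

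If $Q_m$ has at least three vertices, this shows that it has a simple representation of dimension $m$. Otherwise $Q_m$ is an oriented cycle with two vertices and $m=(1,1)$, so the same is clearly true.

We regard a representation $\phi$ of $Q_m$ as an endomorphism of $V$, with blocks $\phi_{yx}\colon U_x\to U_y$ for $x\parallel y$. Let $\Phi_\phi\in\A(m)$ be the matrix with blocks $f_{x-y}\phi_{yx}$. We deform the connection $A=0$, which is $\bigoplus_xL_x^{m(x)}$. For this connection $F=1$, the group $\Gamma$ acts on $U_x$ by $\chi_{-x}$, and
\begin{equation}
\label{e:class}
[\Phi_\phi]=\sum_{x\parallel y}\phi_{yx}\otimes\omega_{x-y}\ \in\ \bigoplus_{x,y}\Hom(U_x,U_y)\otimes H^1(\Gamma,\chi_{x-y}).
\end{equation}

\begin{prop}
\label{p:three}
If $\phi$ is simple, then $\Phi_\phi$ obstructs every non-zero proper subrepresentation of $\rho_0$. In particular $\A(m)$ contains an irreducible connection.
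\end{prop}

\begin{proof}
For $z\parallel0$ let $\phi^z$ be the sum of the blocks $\phi_{yx}$ with $x-y=z$. A subrepresentation $W$ of $\rho_0$ is a subspace graded by $\LL/\Z c$. Suppose it is not obstructed. The characters $\chi_z$ are distinct and the classes $\omega_z$ are non-zero, so \eqref{e:class} shows that $W$ is invariant under each $\phi^z$.

A non-zero element of $W$ which is homogeneous for $\LL/\Z c$ has its components in the spaces $U_{x+nc}$, for some fixed $x$. Call its non-zero component with largest $n$ its leading term. The leading terms span an $\LL$-graded subspace of the same dimension as $W$. This subspace is again invariant under the homogeneous operators $\phi^z$, so it is a subrepresentation of $\phi$. Hence $W=0$ or $W=V$. The last assertion follows from Lemma~\ref{l:deform}.
\end{proof}

\begin{prop}
\label{p:dominant}
The map sending $A$ to the characteristic polynomial of its residue is dominant, as a map from $\A(m)$ to the space of monic polynomials of degree $d$ whose roots have sum $\sum_xm(x)\deg x$.
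\end{prop}

\begin{proof}
Let $\phi$ be simple, and put $B=\Theta+\epsilon\phi\in\Theta+\NN$ with $\epsilon\ne0$. We claim that for general $\epsilon$ the only elements of $\NN^\perp$ commuting with $B$ are the scalars. Write such an element as $Z=Z_0+\epsilon Z_1$, where $Z_0$ is block diagonal and $Z_1$ has blocks $U_x\to U_y$ with $y<x$. Then
\[ \epsilon^{-1}[B,Z]=[\phi,Z_0]+[\Theta,Z_1]+\epsilon[\phi,Z_1]. \]
Consider the right hand side as a linear function of $(Z_0,Z_1)$, and set $\epsilon=0$. The first term is supported on incomparable pairs, and the second on comparable pairs. Moreover $[\Theta,Z_1]=0$ implies $Z_1=0$, since $y<x$ implies $\deg y<\deg x$. So the kernel is $\End(\phi)=\C$. The claim follows by semicontinuity.

For such a $B$, the subspace $[\End V,B]+\NN$ has orthogonal complement $\C$, so it consists of all matrices of trace zero. It is the image of the derivative at $(1,B)$ of the conjugation map $\GL(V)\times(\Theta+\NN)\to\End V$. Hence the conjugates of $\Theta+\NN$ are Zariski dense among the matrices with the same trace as $\Theta$.
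\end{proof}

\section{The general case}
\label{s:general}

Now let $m$ be any type with $d\ge2$ which satisfies (a) and (b). We keep the notation $J$ and $s$ of section~\ref{s:nec}.

\begin{lem}
\label{l:core}
There is an irreducible connection $P\in\A(p)$ with no rational exponent.
\end{lem}

\begin{proof}
We check that $p$ satisfies the assumptions of section~\ref{s:three}. It has the same support as $m$, and $p=m$ if $d=2$, so (a) holds. If $x\in J$, then no neighbour of $x$ is in $J$, so $p(x)=\sum_{y\parallel x}p(y)$. If $y\notin J$ has a neighbour $x\in J$, then $p(y)=m(y)\le p(x)$. At the remaining vertices the inequality for $p$ is the same as that for $m$.

By Proposition~\ref{p:three}, the reducible connections form a proper analytic subset of $\A(p)$. By Proposition~\ref{p:dominant}, so do the connections having any given number as an exponent. A countable union of such subsets does not cover $\A(p)$.
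\end{proof}

\begin{prop}
\label{p:general}
The space $\A(m)$ contains an irreducible connection.
\end{prop}

\begin{proof}
We apply Lemma~\ref{l:deform} to
\[ A=P\oplus\bigoplus_{x\in J}L_x^{s(x)}, \qquad V=V_P\oplus\bigoplus_{x\in J}V_x. \]
The degrees of the elements of $J$ are distinct and lie in $I$, so they are distinct modulo $\Z$. In particular the characters $\chi_{-x}$ by which $\Gamma$ acts on the $V_x$ are distinct. As $V_P$ is irreducible of dimension at least two, every subrepresentation either contains $V_P$, or is a direct sum of subspaces of the $V_x$.

Fix $x\in J$. Let $A'$ be the summand $P\oplus\bigoplus_{y\in J,\,y<x}L_y^{s(y)}$ of $A$, with monodromy representation $V'$ and spaces of sections $M'_z$. Since $J$ is a chain, Lemma~\ref{l:order}(i) gives $M_{x+\kappa}=M'_{x+\kappa}$, while $\dim M_x=\dim M'_x+s(x)$. No exponent of $A'$ is congruent to $\deg x$ modulo $\Z$. So by Lemma~\ref{l:period} and \eqref{e:index}, the periods of the elements of $M_{x+\kappa}$ form a subspace of $H^1(\Gamma,V'(x))$ of dimension
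\[ \sum_{n\ge0}e(x-nc)+s(x), \]
and by (b) this is at least $s(x)$.

The columns of $\Phi\in\A(m)$ which correspond to $L_x^{s(x)}$ are arbitrary elements of $M_{x+\kappa}$. Hence there is a non-empty Zariski open set of $\Phi$ for which, for every $x\in J$, these $s(x)$ columns have linearly independent periods.

Take such a $\Phi$, and let $W$ be a non-zero subrepresentation which does not contain $V_P$. Let $x$ be minimal with $W\cap V_x\ne0$, and let $v$ be a non-zero vector in this intersection. The restriction of $[\Phi]$ to $\C v$ is the period of $\Phi v$, which is a non-zero element of $H^1(\Gamma,V'(x))$. By minimality $V'\cap W=0$, so $V'$ is a direct summand of the semisimple representation $V/W$. Thus the period remains non-zero in $H^1(\Gamma,(V/W)(x))$, and $W$ is obstructed.

The same argument applies to the dual of $A$, with the second sum in (b) in place of the first. It yields a non-empty Zariski open set of $\Phi$ which obstruct all proper subrepresentations containing $V_P$. Any $\Phi$ in both open sets satisfies the hypothesis of Lemma~\ref{l:deform}.
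\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Necessity was proved in section~\ref{s:nec}. Assume (a), (b) and (c). In view of \eqref{e:charpoly}, we must find an irreducible $A\in\A(m)$ such that the roots of $\pi_A$ have real parts in $I$.

Let $\mathcal P$ be the affine space of monic polynomials of degree $d'$ whose roots have mean $\nu$. The map $\pi\colon\A(m)\to\mathcal P$ is dominant. Indeed, by Proposition~\ref{p:dominant} it is already dominant on the direct sums of $\bigoplus_xL_x^{s(x)}$ with an element of $\A(p)$. So $\pi$ is a surjective submersion over a dense Zariski open subset of $\mathcal P$.

The polynomials with distinct roots on the line $\nu+i\R$ are Zariski dense in $\mathcal P$. Choose one in the open subset, and a point of $\A(m)$ above it. Near this point there are holomorphic coordinates which include $d'-1$ of the roots of $\pi_A$. A holomorphic function which vanishes whenever these coordinates lie in $\nu+i\R$ is identically zero. By Proposition~\ref{p:general} the reducible connections form a proper analytic subset. Hence there is an irreducible $A$ for which $d'-1$ of the roots, and so all of them, have real part $\nu\in I$.

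If $\nu\ne\theta$, then $\nu$ lies in the interior of $I$, and we repeat the argument with distinct real roots close to $\nu$. Since $\pi$ is open near the resulting point, and irreducibility is an open condition, we may move the roots to distinct rational numbers in $I$, different from the degrees of the elements of $J$. Then $B$ is diagonalisable by Lemma~\ref{l:forced}.
\end{proof}

\section{Unitary representations}

\begin{thm}
\label{t:unitary}
Suppose $d=\sum_xm(x)\ge2$. There is an irreducible unitary representation of $\Gamma$ of type $m$ if and only if (a) holds, $e(x)\ge0$ for all $x$, and $\theta<\deg x<\theta+1$ for all $x$ in the support of $m$.
\end{thm}

The proof of necessity is a direct form of the stability of the parabolic bundle attached to a unitary representation \cite{MS}. It rests on the following standard fact.

\begin{lem}
\label{l:bounded}
Let $G$ be an equivariant holomorphic function from $\tilde C$ to a unitary representation of $\Gamma$. If $\|G\|$ is bounded near $\infty$, then $G$ is constant.
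\end{lem}

\begin{proof}
The function $\|G\|^2$ descends to a bounded subharmonic function on $\tilde C/\Gamma\cong\C$, so it is constant. Its Laplacian is a positive multiple of $\|dG\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unitary}]
Suppose that $\rho_A$ is irreducible and unitary for some inner product, and that the exponents have real parts in $I$. Condition (a) holds by Lemma~\ref{l:connected}. No two exponents differ by a non-zero integer, so $\tilde F=u^\Lambda H(u)$, where $H$ is holomorphic and invertible at $0$ and $\Lambda=H(0)BH(0)^{-1}$. The local monodromy $e^{2\pi i\Lambda}$ is unitary, so $\Lambda$ is Hermitian, with eigenvalues in $I$.

The $j$th column of $F$ is an equivariant function to $V(y_j)$ of norm $O(|u|^{\theta-\deg y_j})$. If $\deg y_j\le\theta$, it is constant by Lemma~\ref{l:bounded}, and so spans an invariant line. Thus $\deg y_j>\theta$. The exponents of the dual connection exceed $-\theta-1$, so the same argument gives $\deg y_j<\theta+1$.

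Suppose $e(x)<0$. By Lemma~\ref{l:forced} and its dual, $B$ has an eigenvector in $\bigoplus_{y\le x}U_y$ and a left eigenvector in $\bigoplus_{y\ge x}U_y^*$, both with eigenvalue $\deg x$. Their product is a matrix $Z\in\NN^\perp$ of rank one which commutes with $B$. We can write $Z=\hat Z(1,1)$ with $\hat Z_{ij}\in S_{y_j-y_i}$. The function $F\hat ZF^{-1}$ is equivariant with values in $\End V$, and near $\infty$ it equals
\[ u^\Lambda(Z'+O(u))u^{-\Lambda}, \qquad Z'=H(0)ZH(0)^{-1}. \]
Now $Z'$ commutes with $\Lambda$, and the eigenvalues of $\Lambda$ differ by less than one, so this tends to $Z'$ as $u\to0$. By Lemma~\ref{l:bounded} the function is constant. Then $Z'$ is an endomorphism of $\rho_A$ of rank one, which is impossible.

Conversely, assume that the conditions hold. We again deform $A=0$, whose monodromy $\rho_0$ is unitary for the standard inner product. Let $\mathcal R$ be the component of $\Hom(\Gamma,\GL(V))$ containing $\rho_0$. It is a product of two conjugacy classes, so it is a manifold, with tangent space $Z^1(\Gamma,\End V)$ at $\rho_0$. Its unitary points form a real submanifold $\mathcal R_u$, whose tangent space consists of the cocycles fixed by the antilinear involution $\sigma(\xi)=-\xi^*$. We claim that
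\[ \Psi\colon\A(m)\times\GL(V)\to\mathcal R, \qquad (A,g)\mapsto g\rho_Ag^{-1} \]
is transverse to $\mathcal R_u$ at $(0,1)$.

Put $\mathcal H=H^1(\Gamma,\End V)$, and let $\mathcal H'\subseteq\mathcal H$ be the space of classes $[\Phi]$. By \eqref{e:variation}, the image of the derivative of $\Psi$ consists of all cocycles with class in $\mathcal H'$. Consider the summand of $\mathcal H$ indexed by $(x,y)$ in \eqref{e:class}. By Lemma~\ref{l:beta} it is zero unless $x-y=z+nc$ with $z\parallel0$. If $n\ge0$, then it lies in $\mathcal H'$, as one sees by using the entry $f_z(X^a-Y^b)^n$. If $n<0$, the same is true of the summand indexed by $(y,x)$, and $\sigma$ exchanges the two. Hence $\mathcal H=\mathcal H'+\sigma\mathcal H'$. It follows that $\mathcal H=\mathcal H'+\mathcal H^\sigma$, which proves the claim.

The map $\phi\mapsto[\Phi_\phi]$ identifies the space of representations of $Q_m$ of dimension $m$ with a $\sigma$-stable subspace of $\mathcal H$. The fixed points of $\sigma$ are Zariski dense in this subspace. The simple representations form a non-empty Zariski open set, so there is a simple $\phi$ with $[\Phi_\phi]\in\mathcal H^\sigma$. After adding a coboundary, the cocycle of $\Phi_\phi$ is tangent to $\mathcal R_u$.

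By transversality there is therefore a smooth curve $(A(\epsilon),g(\epsilon))$ in $\Psi^{-1}(\mathcal R_u)$, with $\epsilon$ real, such that $A(\epsilon)=\epsilon\Phi_\phi+O(\epsilon^2)$. For small $\epsilon\ne0$ the connection $A(\epsilon)$ is irreducible, by Proposition~\ref{p:three} and Lemma~\ref{l:deform}. Its exponents are close to the numbers $\deg y_j$, so their real parts lie in $I$. Thus $\Psi(A(\epsilon),g(\epsilon))$ is an irreducible unitary representation of type $m$.
\end{proof}

\section{The modular group}
\label{s:modular}

Take $a=3$ and $b=2$. Then $\LL=\Z$, with $x_1=2$, $x_2=3$, $c=6$ and $\kappa=1$. We have $\deg x=x/6$, and $x\parallel y$ if and only if $x-y=\pm1$. The functions
\[ X=\frac{E_4}{12\,\eta^8}, \qquad Y=\frac{E_6}{\sqrt{1728}\,\eta^{12}} \]
identify $\tilde C$ with the upper half plane and $\Gamma$ with $\PSL_2(\Z)$. The point $\infty$ is the cusp, and $\OO(x)$ is the sheaf of modular forms of weight $2x$.

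\begin{proof}[Proof of Theorems~\ref{t:modular} and~\ref{t:modularunitary}]
An irreducible representation $\rho$ of $\SL_2(\Z)$ has $\rho(-1)=(-1)^\delta$ with $\delta\in\{0,1\}$, and all its weights are congruent to $\delta$ modulo $2$. Let $\chi$ be the character of $\eta^2$, so $\chi(T)=e^{2\pi i/12}$. Then $\rho\mapsto\rho\otimes\chi^{-\delta}$ is a bijection from the representations with given $\delta$ to the representations of $\Gamma$. It preserves irreducibility, unitarity, and the property that $T$ acts with finite order.

Take $\theta=-\delta/12$, and let $E$ be the bundle attached to $\rho\otimes\chi^{-\delta}$ in section~\ref{s:conn}. Its sections near the cusp are those $F$ for which $e^{-2\pi i(\Lambda-\delta/12)\tau}F(\tau)$ is holomorphic there. So division by $\eta^{2\delta}$ identifies the modular forms of weight $k=2x+\delta$ for $\rho$ with $H^0(E(x))$. Basis elements of weight $k$ therefore correspond to summands $\OO(-x)$ of $E$, and $\deg x-\theta=k/12$. With this dictionary, Theorems~\ref{t:main} and~\ref{t:unitary} become the stated results.
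\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:threeterm}]
(i) Suppose $e(k)<0$. By Lemma~\ref{l:forced}, $k/12$ is an eigenvalue of $\Lambda$, so $\rho(T)$ has a twelfth root of unity as an eigenvalue. By (b) there are $n,n'\ge1$ with $e(k-12n)>0$ and $e(k+12n')>0$. So the support of $m$ contains a weight at most $k-10$ and a weight at least $k+10$. By (a) it contains all the weights $k-10,k-8,\dots,k+10$. In particular $m(k)\ge3$, and hence $d\ge13$.

(ii) Let $m(6)=r+2$, let $m(k)=1$ for all other even $k$ with $|k-6|\le12r-2$, and let $m$ vanish elsewhere. Then $d=13r$ and (a) holds. The only negative value of $e$ is $e(6)=-r$, and $e(6\pm12n)=1$ for $1\le n\le r$, so (b) holds. By symmetry the mean in (c) equals $6$. Now apply Theorem~\ref{t:modular}.
\end{proof}

\end{document}
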